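\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sll}{\mathfrak{sl}}
\DeclareMathOperator{\Gal}{Gal} \DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL} \DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[$\ell$-adic representations and Eisenstein congruences]
{$\ell$-adic representations and Eisenstein congruences over arbitrary
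number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of
$\GL_2$ over an arbitrary number field $K$, with Hecke polynomials
congruent to $(X-1)^2$ modulo a prime above $\ell$. For odd $\ell$ we
prove that $\pi$ has an $\ell$-adic Galois representation if and only if,
over the $\ell$-extensions of $K$, each Eisenstein congruence of depth
$n$ satisfied by $\pi$ can be refined to a Galois congruence of depth
$n+f(n)$. Here $f$ may be any positive integer valued function tending to
infinity. The refinements involve only Galois groups of derived length at
most three. For $\ell=2$ the representation is obtained over a finite
extension of $K$. The criterion is not verified here for any new field.
\end{abstract}

\keywords{Galois representations, automorphic representations, Eisenstein
congruences, pseudo-representations}
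\subjclass[2020]{Primary 11F80; Secondary 11F33, 11F70, 11R39}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field, and let $\pi$ be a cuspidal automorphic
representation of $\GL_2(\A_K)$ which is regular algebraic \cite{C}. Fix a
prime $\ell$ and an isomorphism $\C\cong\ov\Q_\ell$. Let $S$ consist of
the archimedean places, the places above $\ell$, and the ramified places
of $\pi$. For $v\notin S$ write
\[X^2-t_vX+d_v=(X-\alpha_v)(X-\beta_v)\]
for the Hecke polynomial of $\pi$, whose roots are the Satake parameters
of $\pi_v\otimes|\det|^{-1/2}$. All the coefficients lie in one number
field, and we have $t_v\in\OO$ and $d_v\in\OO^\times$, where $\OO$ is the
ring of integers of a finite extension $E/\Q_\ell$. Let $\varpi$ be a
uniformizer of $\OO$.

These polynomials are expected to be the Frobenius polynomials of a
$2$-dimensional Galois representation. For $K$ imaginary quadratic, and
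with a condition on the central character, this was proved by Berger and
Harcos \cite{BH}, who completed work of Harris, Soudry and Taylor
\cite{HST,T}. For totally real and CM fields it is now known in every
rank, by Harris, Lan, Taylor and Thorne \cite{HLTT} and by Scholze
\cite{Sch}, and the local behaviour of the representations is described in
\cite{V,AHTW}. These constructions pass through Shimura varieties. Over a
general field, even a complex cubic one, there is numerical evidence
\cite{GY}, but we know of no construction.

The purpose of this paper is to show that, over any number field, the
problem reduces to a statement about Eisenstein congruences, provided that
\begin{equation}\label{triv}
t_v\equiv 2\pmod\varpi\qquad\text{and}\qquad d_v\equiv 1\pmod\varpi
\qquad\text{for all }v\notin S.
\end{equation}

Let $K_S/K$ be the maximal extension unramified outside $S$. By an
\emph{$\ell$-extension} we mean a finite extension $L/K$ contained in the
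maximal pro-$\ell$ subextension of $K_S/K$. Such an $L$ is reached from
$K$ by cyclic steps of degree $\ell$, so the base change $\pi_L$ exists
\cite{L}. At a place $w$ of residue degree $r$ over $v\notin S$ its Hecke
polynomial has coefficients $t_w=\alpha_v^r+\beta_v^r$ and $d_w=d_v^r$.

A \emph{determinant} on a profinite group $U$, with values in a quotient
$A$ of $\OO$, is a continuous class function $t:U\to A$ together with a
continuous character $d:U\to A^\times$ such that $t(1)=2$ and
\begin{equation}\label{det}
t(gh)+d(h)t(gh^{-1})=t(g)t(h),\qquad g,h\in U.
\end{equation}
This is the $2$-dimensional case of Chenevier's notion
\cite[Lemma~1.9]{Ch}. We call a determinant \emph{abelian} if it factors
through an abelian quotient of $U$.

\begin{defn}\label{defn1}
We say that $\pi_L$ is \emph{Galois modulo $\varpi^n$} if there is a
determinant on $\Gal(K_S/L)$ with values in $\OO/\varpi^n$ which takes
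$\Frob_w$ to $(t_w,d_w)$ for every place $w$ not above $S$. If this
determinant is abelian, we say that $\pi_L$ is \emph{Eisenstein modulo
$\varpi^n$}.
\end{defn}

For instance, $\pi_L$ is Eisenstein modulo $\varpi^n$ if its Hecke
polynomials are congruent to $(X-\chi_1(w))(X-\chi_2(w))$ for two ray
class characters $\chi_1,\chi_2$ unramified outside $S$. Our main result
is as follows.

\begin{thm}\label{thm1}
Assume \eqref{triv}, and consider the following two statements.
\begin{enumerate}
\item[(A)] There is a continuous representation
$\rho:\Gal(K_S/K)\to\GL_2(\ov\Q_\ell)$ such that $\rho(\Frob_v)$ has
characteristic polynomial $X^2-t_vX+d_v$ for every $v\notin S$.
\item[(B)] There is a function $f:\Z_{\geq1}\to\Z_{\geq1}$ tending to
infinity such that, for every $\ell$-extension $L$ and every $n\geq 1$, if
$\pi_L$ is Eisenstein modulo $\varpi^n$ then it is Galois modulo
$\varpi^{n+f(n)}$.
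\end{enumerate}
If $\ell$ is odd, then {\rm(A)} and {\rm(B)} are equivalent, and $\rho$ is
irreducible. If $\ell=2$, then {\rm(A)} implies {\rm(B)}, and {\rm(B)}
implies that {\rm(A)} holds for $\pi_L$ over some $2$-extension $L$.
\end{thm}

\begin{rem}\label{short}
Theorem~\ref{thm1} falls short of constructing $\rho$. We have not proved
(B) over any field for which (A) was unknown, and the existence of $\rho$
over complex cubic fields remains open.
\end{rem}

\begin{rem}\label{length}
In (B) we may replace $f(n)$ by $\min(f(n),n)$. Each determinant that (B)
asks for then factors through a group of derived length at most $3$ (see
Lemma~\ref{derived}), so it is reached from $L$ by three applications of
class field theory. By contrast, the image of $\rho$ should in general
have finite quotients of arbitrarily large derived length. The gain $f(n)$
may grow as slowly as one likes.
\end{rem}

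\begin{rem}
Suppose that $\pi$ has a Galois representation modulo $\varpi$ with
solvable image. Solvability is automatic when the residue field of $\OO$
is $\F_2$ or $\F_3$. Then \eqref{triv} holds after a solvable base change.
Either Theorem~\ref{thm1} applies to this base change, or the base change
is not cuspidal and satisfies (A) by class field theory.
\end{rem}

Here is the plan of the proof. We first show that $v\mapsto t_v$ extends
to a continuous class function $t$ on the Galois group. A congruence law
modulo $\varpi^n$ becomes an Eisenstein congruence over the fixed field of
each cyclic subgroup, where (B) improves it, and the improvements glue. It
remains to prove \eqref{det} for $t$. At first we know this identity only
approximately, with an error that decreases as the subgroup generated by
$g$ and $h$ becomes more nearly abelian. We raise elements to high
$\ell$-power exponents, rescale, and pass to the limit. The error
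disappears because $f$ tends to infinity. What remains is a quadratic
space on which the Galois group acts by conjugation. This space plays the
role of the adjoint representation, and we recover \eqref{det} from the
eigenvalues of the action.

\begin{rem}
Several of the ideas used are classical. Pseudo-representations were
introduced by Wiles \cite{W} and Taylor \cite{T2}. The link between
Eisenstein congruences and small solvable extensions is due to Ribet
\cite{R}, and it was developed in the language of pseudo-representations
in \cite{BC,WWE}. Those works deduce statements like (B) from (A), and
Theorem~\ref{thm1} is a converse. Solvable base change was used in the
residually reducible setting by Skinner and Wiles \cite{SW}. The passage
to cyclic subgroups is familiar from the proof of the Chebotarev density
theorem, and the rescaling is modelled on Lazard's construction of the Lie
algebra of an $\ell$-adic analytic group \cite{La}.
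\end{rem}

\section{Determinants}

Let $(t,d)$ be a determinant on $U$ with values in $A=\OO/\varpi^m$. It
factors through a finite quotient $\Gamma$ of $U$. Extend $t$ linearly to
$A[\Gamma]$, and define the \emph{algebra of the determinant} as
\[R:=A[\Gamma]/\{x:\ t(xy)=0\text{ for all }y\in A[\Gamma]\}.\]
The function $t$ descends to $R$ and satisfies $t(xy)=t(yx)$. The map
$g\mapsto\ov g:=d(g)g^{-1}$ extends to an anti-involution of $A[\Gamma]$.
It preserves $t$, as we see by taking $g=1$ in \eqref{det}, hence it
descends to $R$. Now \eqref{det} says that
\begin{equation}\label{inv}
x+\ov x=t(x),\qquad x\in R.
\end{equation}
We shall also use the trilinear form
\[\tau(x,y,z):=t(xyz)-t(xzy),\qquad x,y,z\in R.\]
It is invariant under cyclic permutations and vanishes whenever two of its
arguments commute. In particular it is alternating. The determinant is
abelian modulo an ideal of $A$ exactly when $\tau$ takes values in that
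ideal.

\begin{lem}\label{prol}
If $(t,d)\equiv(2,1)\pmod\varpi$, then $(t,d)$ factors through a finite
$\ell$-group.
\end{lem}

\begin{proof}
For $g\in\Gamma$ we have $g^2-t(g)g+d(g)=0$ in $R$ by \eqref{inv}, so
$(g-1)^2\in\varpi R$. Thus $g$ is unipotent in a finite ring of
$\ell$-power order, and its order in $R^\times$ is a power of $\ell$. The
function $t$ factors through the image of $\Gamma$ in $R^\times$, and $d$
takes values in the $\ell$-group $1+\varpi A$.
\end{proof}

The next lemma justifies Remark~\ref{length}. It is not needed for the
proof of Theorem~\ref{thm1}.

\begin{lem}\label{derived}
Suppose that $n\leq m\leq 2n$ and that $(t,d)$ is abelian modulo
$\varpi^n$. Then $(t,d)$ factors through a group of derived length at most
$3$.
\end{lem}

\begin{proof}
Let $\cc$ be the two-sided ideal of $R$ generated by the elements $rs-sr$.
Then $t(\cc)\subset\varpi^nA$. For $x\in\cc$ and $r\in R$ we apply
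\eqref{inv} to $x$ and to $xr$, and find that $xr\equiv\ov r x$ modulo
$\varpi^nR$. Hence
\[xrs\equiv\ov r\,\ov s\,x=\ov{sr}\,x\equiv xsr\pmod{\varpi^nR},\]
which shows that $\cc^2\subset\varpi^nR$. It follows that
$t(\cc^3)\subset\varpi^{2n}A=0$, so $\cc^3=0$ by the definition of $R$.
The first three derived subgroups of $\Gamma$ map into $1+\cc$, $1+\cc^2$
and $1+\cc^4=\{1\}$.
\end{proof}

Finally, suppose that $d=1$. For $g,h,k\in\Gamma$ put
\[\gamma:=g-g^{-1},\qquad x:=h-h^{-1},\qquad y:=k-k^{-1}.\]
These elements have trace zero and are negated by the anti-involution.
Applying \eqref{inv} to $\gamma x$ gives $\gamma x+x\gamma=t(\gamma x)$,
whence
\begin{equation}\label{alt}
t(\gamma xy)+t(x\gamma y)=0.
\end{equation}
We also have $2g^{\pm1}=t(g)\pm\gamma$ and $\gamma^2=t(g)^2-4$, so that
\begin{equation}\label{conj}
4gxg^{-1}=\bigl(2t(g)^2-4\bigr)x+t(g)(\gamma x-x\gamma)-t(\gamma x)\gamma.
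\end{equation}
Multiplying by $y$ and using \eqref{alt} we obtain
\begin{equation}\label{star}
4t(gxg^{-1}y)=\bigl(2t(g)^2-4\bigr)t(xy)+2t(g)t(\gamma xy)
-t(\gamma x)t(\gamma y).
\end{equation}
The same calculation proves \eqref{conj} for matrices
$g,h\in\SL_2(\ov\Q_\ell)$, with $t$ the usual trace.

\section{Continuity of the Hecke eigenvalues}

Let $G$ be the maximal pro-$\ell$ quotient of $\Gal(K_S/K)$. Its open
subgroups $U$ correspond to the $\ell$-extensions $L$, and $U$ is the
maximal pro-$\ell$ quotient of $\Gal(K_S/L)$. By \eqref{triv}, the
Chebotarev density theorem and Lemma~\ref{prol}, any determinant as in
Definition~\ref{defn1} factors through $U$. The numbers $d_v$ are the
values of an algebraic Hecke character, so class field theory and
\eqref{triv} provide a continuous character $d:G\to1+\varpi\OO$ with
$d(\Frob_v)=d_v$. From now on $\langle\,\cdot\,\rangle$ denotes the closed
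subgroup generated by the indicated elements and subgroups.

The following theorem uses only a gain of one power of $\varpi$.

\begin{thm}\label{thm2}
Assume \eqref{triv}. Suppose that, for every $\ell$-extension $L$ and
every $n\geq1$, if $\pi_L$ is Eisenstein modulo $\varpi^n$ then it is
Galois modulo $\varpi^{n+1}$. Then there is a continuous class function
$t:G\to\OO$ such that:
\begin{itemize}
\item $t(\Frob_v)=t_v$ for every $v\notin S$;
\item $(t,d)$ is a determinant on $\langle g\rangle$ for every $g\in G$.
\end{itemize}
\end{thm}

\begin{proof}
We construct, by induction on $n$, a locally constant class function
$t_n:G\to\OO/\varpi^n$ which has the two properties modulo $\varpi^n$. The
Frobenius elements at places outside $S$ form a dense subset $\mathcal F$
of $G$, so these functions are automatically compatible, and $t$ will be
their limit. We start with $t_1:=2$.

Given $t_n$, choose an open normal subgroup $N$ of $G$ on whose cosets
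$t_n$ and $d\bmod\varpi^n$ are constant. Let $g\in G$, let
$U:=\langle g\rangle N$, and let $L$ be the fixed field of $U$. The pair
$(t_n,d)$ is an abelian determinant on $U$, because it factors through
$U/N$, which is a quotient of $\langle g\rangle$. If $w$ is a place of $L$
of residue degree $r$ over $v\notin S$, then $\Frob_w$ is conjugate in $G$
to $\Frob_v^r$. The recursion \eqref{det} on $\langle\Frob_v\rangle$ gives
\[t_n(\Frob_w)\equiv\alpha_v^r+\beta_v^r=t_w\pmod{\varpi^n}.\]
Therefore $\pi_L$ is Eisenstein modulo $\varpi^n$. By hypothesis there is
a determinant $(t_U,d)$ on $U$ with values in $\OO/\varpi^{n+1}$ such that
$t_U(\Frob_w)=t_w$ for all $w$ not above $S$.

If a Frobenius element at $v$ lies in $U$, then it is a Frobenius element
at a place of $L$ of residue degree $1$ over $v$, so $t_U$ takes the value
$t_v$ there. Since $\mathcal F$ is dense, the functions $t_U$ for varying
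$g$ agree on the intersections of their domains. These open sets cover
$G$, and we obtain a locally constant function $t_{n+1}$ with the two
required properties. It is a class function because its restriction to
$\mathcal F$ is one.
\end{proof}

For the rest of the proof we assume (B), and we let $t$ be the function
just constructed. We have $t(\Frob_w)=t_w$ over every $\ell$-extension, so
we can restate (B) in terms of $t$ alone.

\begin{lem}\label{gain}
Let $U$ be a closed subgroup of $G$. If $(t,d)$ is an abelian determinant
modulo $\varpi^n$ on $U$, then it is a determinant modulo
$\varpi^{n+f(n)}$ on $U$.
\end{lem}

\begin{proof}
Choose an open normal subgroup $N$ on whose cosets $(t,d)$ is constant
modulo $\varpi^n$. The hypothesis then holds on the open subgroup $UN$. If
$L$ is its fixed field, then $\pi_L$ is Eisenstein modulo $\varpi^n$. The
determinant furnished by (B) agrees with $(t,d)$ modulo $\varpi^{n+f(n)}$
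at all Frobenius elements, hence everywhere on $UN$.
\end{proof}

\section{Small subgroups}

We begin with some normalizations. If $\ell$ is odd, put $G_0:=G$. If
$\ell=2$, let $G_0$ be the open subgroup on which $d\equiv1\pmod 8$. In
both cases $d$ is the square of a continuous character
$d^{1/2}:G_0\to1+\varpi\OO$. We replace $(t,d)$ by $(td^{-1/2},1)$ on
$G_0$. This preserves Lemma~\ref{gain} and the second property in
Theorem~\ref{thm2}. The latter now says that
\begin{equation}\label{cyc}
t(g)=\lambda+\lambda^{-1}\quad\Longrightarrow\quad
t(g^r)=\lambda^r+\lambda^{-r},\qquad r\in\Z.
\end{equation}

\begin{defn}
A closed subgroup $U$ of $G_0$ has \emph{level $m$} if $t$ is an abelian
determinant modulo $\ell^m$ on $U$. We do not require $m$ to be maximal.
\end{defn}

Let $\ell\OO=\varpi^e\OO$, and put
$c(m):=\min_{n\geq em}\lfloor f(n)/e\rfloor$. This function is
nondecreasing and tends to infinity. By Lemma~\ref{gain},
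\begin{equation}\label{lev}
t\text{ is a determinant modulo }\ell^{m+c(m)}
\text{ on every subgroup of level }m.
\end{equation}
Fix an integer $a\geq5$ with $c(a)\geq5$. Fix also an open normal subgroup
$H$ of $G_0$ on whose cosets $t$ is constant modulo $\ell^a$. Then
$t\equiv2\pmod{\ell^a}$ on $H$, and by \eqref{cyc} the subgroup
$\langle g,H\rangle$ has level $a$ for every $g\in G_0$.

Define $P_r\in\Z[X]$ by
$P_r(\lambda+\lambda^{-1})=(\lambda^r-\lambda^{-r})/(\lambda-\lambda^{-1})$.
In the algebra of a determinant with $d=1$ we have $h+h^{-1}=t(h)$, and
therefore
\begin{equation}\label{cheb}
h^\ell=P_\ell(t(h))\,h-P_{\ell-1}(t(h)),\qquad
h^\ell-h^{-\ell}=P_\ell(t(h))\,(h-h^{-1}).
\end{equation}
As $P_\ell(2)=\ell$, we have $P_\ell(t(h))\in\ell\OO^\times$ for $h\in H$.

\begin{lem}\label{contract}
Let $U$ have level $m\geq a$, and put
$U^*:=\langle h^\ell:\ h\in U\cap H\rangle$. Then $U^*$ has level $m+3$,
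and $\langle g,U^*\rangle$ has level $m+2$ for every $g\in U$.
\end{lem}

\begin{proof}
By \eqref{lev}, $t$ is a determinant on $U$ with values in
$A:=\OO/\ell^{m+5}$. Let $R$ be its algebra. The form $\tau$ takes values
in $\ell^mA$. By \eqref{cheb}, the image of $U^*$ lies in the subring
$A+\ell R$. Since $\tau$ vanishes when one argument is a scalar, its
values on this subring lie in $\ell^{m+3}A$. Similarly, the image of
$\langle g,U^*\rangle$ lies in the subring $A[g]+\ell R$. Since $\tau$
vanishes when two arguments belong to $A[g]$, its values on this subring
lie in $\ell^{m+2}A$.
\end{proof}

Put $H_0:=H$ and $H_{j+1}:=H_j^*$. For $h\in H$ write
$h_j:=h^{\ell^j}\in H_j$. Repeated use of Lemma~\ref{contract} gives the
following levels:
\begin{equation}\label{table}
\begin{array}{lll}
H_j & \text{has level } a+3j, &\\
\langle g,H_j\rangle & \text{has level } a+2j & \text{for } g\in G_0,\\
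\langle g_i,H_j\rangle & \text{has level } a+i+2j &
\text{for } g\in H\text{ and }0\leq i\leq j.
\end{array}
\end{equation}
For the third line, the induction on $j$ starts at $j=i$, where the group
is $H_i$.

\section{Passage to the limit}

We extend $t$ linearly to the abstract group algebra $E[G_0]$. For
$g\in G_0$ put $X_0(g):=g-g^{-1}$, and for $h\in H$ and $j\geq0$ put
\[X_j(h):=\frac{h_j-h_j^{-1}}{s_j(h)},\qquad
s_j(h):=P_{\ell^j}(t(h)).\]
By \eqref{cyc} we have $s_{j+1}(h)=P_\ell(t(h_j))s_j(h)$, so
$s_j(h)\in\ell^j\OO^\times$. In a representation into $\SL_2$ the image of
$X_j(h)$ would not depend on $j$. The next lemma is an approximate form of
this.

\begin{lem}\label{replace}
Let $U$ have level $m\geq a$. Let $W$ be a product of elements $X_i(k)$
with $k^{\ell^i}\in U$, and let $r$ be the sum of their indices $i$. If
one factor $X_j(h)$ with $h\in H$ is replaced by $X_{j+1}(h)$, then $t(W)$
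changes by an element of $\ell^{m+c(m)-r-1}\OO$.
\end{lem}

\begin{proof}
We have
\[s_{j+1}(h)\bigl(X_{j+1}(h)-X_j(h)\bigr)
=h_j^\ell-h_j^{-\ell}-P_\ell(t(h_j))(h_j-h_j^{-1}).\]
By \eqref{lev} and \eqref{cheb}, the right hand side vanishes in the
algebra of the determinant $t\bmod\ell^{m+c(m)}$ on $U$. The product of
$s_{j+1}(h)$ and the denominators of the other factors lies in
$\ell^{r+1}\OO^\times$.
\end{proof}

\begin{lem}\label{limits}
For $g\in G_0$ and $h,k\in H$ the limits
\begin{align*}
B(h,k)&:=\lim_{j\to\infty}t\bigl(X_j(h)X_j(k)\bigr),\\
\Lambda_g(h)&:=\lim_{j\to\infty}t\bigl(X_0(g)X_j(h)\bigr),\\
M_g(h,k)&:=\lim_{j\to\infty}t\bigl(X_0(g)X_j(h)X_j(k)\bigr)
\end{align*}
exist in $E$ and have the following properties.
\begin{enumerate}
\item[1.] The function $B$ is symmetric and invariant under simultaneous
conjugation by $G_0$, and $B(h,h)=2(t(h)^2-4)$.
\item[2.] We have
\[4B(g^{\pm1}hg^{\mp1},k)=\bigl(2t(g)^2-4\bigr)B(h,k)\pm2t(g)M_g(h,k)
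-\Lambda_g(h)\Lambda_g(k).\]
\item[3.] If $g\in H$, then $\Lambda_g(h)=B(g,h)$ and
$M_g(h,k)=-M_h(g,k)$.
\item[4.] If $\langle h,k\rangle$ has level $m\geq a$, then
\[B(h,k)\equiv2t(hk)-2t(hk^{-1})\pmod{\ell^{m+3}}.\]
In particular, $B$ takes values in $\ell^a\OO$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $c_j:=c(a+2j)$, so that $c_j\to\infty$. Apply Lemma~\ref{replace} to
the group $\langle g,H_j\rangle$, which has level $a+2j$. It shows that
each of the three sequences changes by an element of $\ell^{a+c_j-2}\OO$
when $j$ is increased by one. Hence the limits exist.

The symmetry and the invariance in the first part hold because $t$ is a
class function. By \eqref{cyc} we have $t(X_j(h)^2)=2(t(h)^2-4)$ for every
$j$.

For the second part, \eqref{lev} and \eqref{table} show that \eqref{star}
holds modulo $\ell^{a+2j+c_j}$ with $x=h_j-h_j^{-1}$ and
$y=k_j-k_j^{-1}$. After division by $s_j(h)s_j(k)$ the error lies in
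$\ell^{a+c_j}\OO$, so it vanishes in the limit. This gives the formula
with the upper signs. The other one follows because
$X_0(g^{-1})=-X_0(g)$.

For the third part, let $0\leq i<j$ and apply Lemma~\ref{replace} to
$\langle g_i,H_j\rangle$, which has level $a+i+2j$. Replacing $X_i(g)$ by
$X_{i+1}(g)$ changes both
\[t\bigl(X_i(g)X_j(h)\bigr)\qquad\text{and}\qquad
t\bigl(X_i(g)X_j(h)X_j(k)\bigr)\]
by elements of $\ell^{a+c_j-1}\OO$. The total change from $i=0$ to $i=j$
lies in the same ideal. Therefore $\Lambda_g(h)=B(g,h)$ and
\[M_g(h,k)=\lim_{j\to\infty}t\bigl(X_j(g)X_j(h)X_j(k)\bigr).\]
Since $H_j$ has level $a+3j$, we obtain from \eqref{lev} and \eqref{alt}
that
\[t\bigl(X_j(g)X_j(h)X_j(k)\bigr)+t\bigl(X_j(h)X_j(g)X_j(k)\bigr)
\in\ell^{a+c_j}\OO.\]
This proves that $M_g(h,k)=-M_h(g,k)$.

For the fourth part, $\langle h_j,k_j\rangle$ has level $m+3j$ by
Lemma~\ref{contract}. By Lemma~\ref{replace}, the sequence defining
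$B(h,k)$ changes by an element of $\ell^{m+j+3}\OO$ when $j$ is increased
by one. Its initial term is $2t(hk)-2t(hk^{-1})$, because $t$ is a class
function invariant under inversion. We can always take $m=a$, which gives
the last assertion.
\end{proof}

\section{An orthogonal representation}

Regard $B$ as a symmetric bilinear form on the $\ov\Q_\ell$-vector space
with basis $H$. Let $V$ be the quotient of this space by the radical of
$B$, and write $[h]\in V$ for the image of $h\in H$. The group $G_0$ acts
on $V$ by isometries via $g[h]:=[ghg^{-1}]$. A vector of $V$ is determined
by its pairings with the vectors $[k]$. Adding the two formulae in the
second part of Lemma~\ref{limits}, we therefore see that
\begin{equation}\label{rank}
g+g^{-1}-\bigl(t(g)^2-2\bigr)\text{ has rank at most $1$ on $V$ for every }
g\in G_0.
\end{equation}

\begin{lem}\label{identity}
For all $g,h\in H$ we have $t(gh)+t(gh^{-1})=t(g)t(h)$.
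\end{lem}

\begin{proof}
Put $x:=t(g)$, $y:=t(h)$, $z:=t(gh)$, and $b:=B(g,h)$. The numbers $x$ and
$y$ are nonzero, being congruent to $2$ modulo $\ell^a$. We distinguish
two cases according to the value of
\[\Delta:=b^2-B(g,g)B(h,h)=b^2-4(x^2-4)(y^2-4).\]

Suppose first that $\Delta=0$. We shall show that $U:=\langle g,h\rangle$
has level $m$ for every $m\geq a$, which implies the identity. This is
clear for $m=a$. Assume that $U$ has level $m$. Then $t$ is a determinant
modulo $\ell^{m+5}$ on $U$, so
\[b_0:=2t(gh)-2t(gh^{-1})\equiv2(2z-xy)\pmod{\ell^{m+5}}.\]
By the fourth part of Lemma~\ref{limits} we have
$b-b_0\in\ell^{m+3}\OO$ and $b+b_0\in\ell^a\OO$. Hence
\[0=\Delta\equiv4(2z-xy)^2-4(x^2-4)(y^2-4)=16\kappa\pmod{\ell^{m+5}},\]
where $\kappa:=x^2+y^2+z^2-xyz-4$. It follows that
$\kappa\in\ell^{m+1}\OO$.

By \eqref{inv}, the algebra of the determinant $t\bmod\ell^{m+5}$ on $U$
is spanned by $1,g,h,gh$. The values of $\tau$ on it are therefore
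multiples of
\[\tau(g,h,gh)=t\bigl((gh)^2\bigr)-t\bigl((xg-1)(yh-1)\bigr)=\kappa.\]
Thus $U$ has level $m+1$, and the induction is complete.

Suppose now that $\Delta\neq0$. The traces of two matrices in
$\SL_2(\ov\Q_\ell)$ and of their product can be prescribed arbitrarily, so
we may choose $\tilde g,\tilde h\in\SL_2(\ov\Q_\ell)$ with
\begin{equation}\label{tilde}
\tr\tilde g=x,\qquad\tr\tilde h=y,\qquad
\tr(\tilde g\tilde h^{\pm1})=\frac{xy}2\pm\frac b4.
\end{equation}
In $\sll_2(\ov\Q_\ell)$ put
\[\gamma:=\tilde g-\tilde g^{-1},\qquad\eta:=\tilde h-\tilde h^{-1},
\qquad\xi:=\tfrac12(\gamma\eta-\eta\gamma).\]
With respect to the trace form, $\gamma$ and $\eta$ have the same Gram
matrix as $[g]$ and $[h]$. The matrix $\xi$ is orthogonal to both, and
$\tr\xi^2=\Delta/2$. Hence $\gamma,\eta,\xi$ is a basis of $\sll_2$. By
\eqref{conj},
\begin{equation}\label{mat}
\begin{aligned}
\Ad(\tilde g)^{\pm1}\eta&=\tfrac12(x^2-2)\eta\pm\tfrac12x\,\xi
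-\tfrac14b\,\gamma,\\
\Ad(\tilde h)^{\pm1}\gamma&=\tfrac12(y^2-2)\gamma\mp\tfrac12y\,\xi
-\tfrac14b\,\eta.
\end{aligned}
\end{equation}

In $V$ put $u:=(g[h]-g^{-1}[h])/x$. The second and third parts of
Lemma~\ref{limits} give $B(u,[k])=M_g(h,k)=-M_h(g,k)$ for all $k\in H$,
and then
\begin{equation}\label{vec}
\begin{aligned}
g^{\pm1}[h]&=\tfrac12(x^2-2)[h]\pm\tfrac12x\,u-\tfrac14b\,[g],\\
h^{\pm1}[g]&=\tfrac12(y^2-2)[g]\mp\tfrac12y\,u-\tfrac14b\,[h].
\end{aligned}
\end{equation}
Let $\varphi:\sll_2\to V$ be the linear map taking $\gamma,\eta,\xi$ to
$[g],[h],u$. Comparing \eqref{mat} and \eqref{vec}, we find that
$\varphi\circ\Ad(\tilde g)=g\circ\varphi$ on the basis
$\gamma,\eta,\Ad(\tilde g)^{-1}\eta$, hence on all of $\sll_2$. In the
same way $\varphi\circ\Ad(\tilde h)=h\circ\varphi$.

We claim that $\varphi$ is injective. The isometry $g$ fixes $[g]$, so $u$
is orthogonal to $[g]$. By \eqref{vec} we also have
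$u=(h^{-1}[g]-h[g])/y$, so $u$ is orthogonal to $[h]$. As $\Delta\neq0$,
the kernel of $\varphi$ is contained in the line spanned by $\xi$. If it
were this line, then the orthogonal complement of $\xi$, which is spanned
by $\gamma$ and $\eta$, would be stable under $\Ad(\tilde g)$. This
contradicts \eqref{mat} because $x\neq0$.

Let $w:=gh^{\pm1}$ and $\tilde w:=\tilde g\tilde h^{\pm1}$, with matching
signs. By \eqref{rank} and the claim, the operator
\[\Ad(\tilde w)+\Ad(\tilde w)^{-1}-\bigl(t(w)^2-2\bigr)\]
has rank at most $1$ on $\sll_2$. On the other hand,
$(\tr\tilde w)^2-t(w)^2$ is an eigenvalue of it with algebraic
multiplicity at least $2$. Therefore $\tr\tilde w$ equals $t(w)$ or
$-t(w)$. Since $a\geq5$ and $b\in\ell^a\OO$, we see from \eqref{tilde}
that $\tr\tilde w$ and $t(w)$ are both congruent to $2$ modulo $\ell^3$,
so they are equal. Adding the two resulting equations gives
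$t(gh)+t(gh^{-1})=xy$.
\end{proof}

\section{End of proof}

If (A) holds, then $(\tr\rho,\det\rho)$ takes values in $\OO$ by the
Chebotarev density theorem. Every $\pi_L$ is then Galois modulo every
power of $\varpi$, so (B) holds.

Conversely, assume (B). By Lemma~\ref{identity}, $t$ is a determinant on
$H$. A continuous determinant with values in $\OO$ is given by the trace
and determinant of a continuous semisimple representation over
$\ov\Q_\ell$ (see \cite[Theorem~A]{Ch} and \cite[Theorem~1]{T2}). Thus
$t=\tr\sigma$ on $H$ for some continuous semisimple
$\sigma:H\to\SL_2(\ov\Q_\ell)$. Let $L$ be the fixed field of $H$. Undoing
the normalization of Section~4, we see that $\sigma\otimes d^{1/2}$ has
Frobenius polynomial $X^2-t_wX+d_w$ at every place $w$ of $L$ not above
$S$. This is (A) for $\pi_L$, and it settles the case $\ell=2$.

Let $\ell$ be odd, so that $G_0=G$. We first show that $\sigma$ is
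irreducible. Otherwise $\sigma\otimes d^{1/2}$ is a sum of two characters
whose Frobenius polynomials have coefficients in a number field. By
Henniart's theorem \cite{H}, both characters then come from algebraic
Hecke characters. Strong multiplicity one for isobaric representations
\cite{JS} shows that $\pi_L$ is not cuspidal. This is impossible, because
cyclic base change of odd prime degree preserves cuspidality on $\GL_2$
\cite{L}.

We have $\sigma(X_j(h))=\sigma(h)-\sigma(h)^{-1}$ for all $j$, so
\[B(h,k)=\tr\Bigl(\bigl(\sigma(h)-\sigma(h)^{-1}\bigr)
\bigl(\sigma(k)-\sigma(k)^{-1}\bigr)\Bigr),\qquad h,k\in H.\]
Since $\sigma$ is irreducible, the matrices $\sigma(h)-\sigma(h)^{-1}$
span $\sll_2$. Hence $[h]\mapsto\sigma(h)-\sigma(h)^{-1}$ is an isometry
from $V$ onto $\sll_2$. The displayed formula also shows that the matrix
coefficients of $G$ on $V$ are continuous. We obtain a continuous
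homomorphism from $G$ to the orthogonal group of $\sll_2$, which is
$\PGL_2(\ov\Q_\ell)\times\{\pm1\}$.

As $G$ is a pro-$\ell$ group with $\ell$ odd, it has no quadratic
characters, and its profinite central extensions by $\{\pm1\}$ split. The
homomorphism is therefore of the form $\Ad\rho_0$ for a continuous
$\rho_0:G\to\SL_2(\ov\Q_\ell)$. As in the proof of Lemma~\ref{identity},
it follows from \eqref{rank} that
\[(\tr\rho_0(g))^2=t(g)^2,\qquad g\in G.\]
The eigenvalues of $\rho_0(g)$ are congruent to $1$ modulo the maximal
ideal of $\ov\Z_\ell$, because $G$ is pro-$\ell$. We also have
$t(g)\equiv2\pmod\varpi$. Hence $\tr\rho_0=t$.

The representation $\rho:=\rho_0\otimes d^{1/2}$ now satisfies (A) by
Theorem~\ref{thm2}. It is irreducible, since its restriction to $H$ has
the same trace as $\sigma\otimes d^{1/2}$. This proves
Theorem~\ref{thm1}.

\end{document}
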